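\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\title{Torsion points on irreducible theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an irreducible theta divisor on a complex abelian variety of dimension $g\geq2$ contains at most $Cg^2n^{2g-4}$ points of order dividing $n$, where $C$ is an absolute constant. Combined with the trivial bound $n^{2g}$, this is optimal up to a constant factor for all $g$ and $n$. For every $g\geq3$ we also find the best coefficient of $n^{2g-4}$ for large $n$.
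\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(A,\Theta)$ is a complex principally polarized abelian variety of dimension $g\geq2$. Here $\Theta$ is any effective divisor representing the polarization, symmetric or not, and $\theta$ is a section of $\cL:=\cO_A(\Theta)$ that defines it. For $n\geq2$ we study the number
$$\Theta(n):=\#(A[n]\cap\Theta).$$

Improving on Marcucci and Pirola \cite{MP}, Auffarth, Pirola and Salvati Manni \cite{APS} showed that $\Theta(2)\leq4^g-g2^{g-1}-2^g$ and that $\Theta(n)\leq n^{2g}-(g+1)n^g$ for $n\geq3$. They conjectured that
$$\Theta(n)\leq n^{2g}-(n^2-1)^g.$$
This was proved by Pareschi and Salvati Manni \cite{PS} for $n=2$ and by Pareschi \cite{Pa} in general. The right hand side is asymptotic to $gn^{2g-2}$, and it is attained only on products of elliptic curves.

Pareschi \cite{Pa} asks for effective bounds when $\Theta$ is irreducible. He obtains $\frac32n^2$ for $g=2$, and he notes that the irreducible theta divisors of \cite{AC} have $\Theta(n)\geq n^{2g-4}$. The uniform Manin--Mumford theorem of Gao, Ge and K\"uhne \cite{GGK} implies $\Theta(n)\leq c(g)n^{2g-4}$ in the irreducible case, but does not specify $c(g)$.

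Our main result determines the maximum of $\Theta(n)$ in the irreducible case up to an absolute factor.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ such that, if $\Theta$ is irreducible, then for all $g,n\geq2$
$$\Theta(n)\leq Cg^2n^{2g-4}.$$
Conversely, for all $g,n\geq2$ there is an irreducible $\Theta$ with
$$\Theta(n)\geq\tfrac1{50}\min\{n^{2g},\,g^2n^{2g-4}\}.$$
\end{theorem}

A bound for decomposable $(A,\Theta)$ follows (Corollary \ref{dec}). For large $n$ we find the exact coefficient. Put
$$a_3:=21,\qquad a_4:=30,\qquad a_g:=\tbinom g2\quad(g\geq5).$$

\begin{theorem}\label{large}
There is an effectively computable absolute constant $C_0$ such that, if $\Theta$ is irreducible and $g\geq3$, then
$$\Theta(n)\leq a_gn^{2g-4}+C_0^g\,n^{2g-9/2}.$$
For every $g\geq3$ there is an irreducible $\Theta$ such that $\Theta(n)/n^{2g-4}\to a_g$ as $n\to\infty$ through even integers.
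\end{theorem}

Our values of $C$ and $C_0$ would be very large, and we do not compute them. With a small loss in the exponent we get a small constant.

\begin{proposition}\label{explicit}
If $\Theta$ is irreducible, then $\Theta(n)\leq45\,g^2\,n^{2g-4+9/(g+3)}$.
\end{proposition}

These estimates do not improve on \cite{Pa} when $g\geq n^2$. In that range Theorem \ref{main} shows that an irreducible $\Theta$ can contain a fixed proportion of $A[n]$.

We use two different methods. Section \ref{geo} proves Proposition \ref{explicit} by means of the theta group, which is also the starting point of \cite{APS}. This gives Theorem \ref{main} when $n$ is at most exponential in $g$. Section \ref{cosets} shows that $a_g$ is the largest possible number of translates of abelian subvarieties of dimension $g-2$ in $\Theta$, and contains the examples. Section \ref{arith} uses heights to prove Theorem \ref{large}, which covers the remaining values of $n$.

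\section{An explicit bound for $\Theta(n)$}\label{geo}

Until Corollary \ref{dec}, $\Theta$ is irreducible. It is then normal \cite[Theorem 1]{EL}, and its Gauss map is dominant \cite[\S4.4]{BL}. A \emph{coset} is a translate of an abelian subvariety, and $\equiv$ is numerical equivalence. For a subset $S\subseteq A$ and a $k$-cycle $Y$ put
$$\rho(S):=\frac{\#(S\cap A[n])}{n^{2g}},\qquad\delta(Y):=\frac{\Theta^k\cdot Y}{k!}.$$
Thus $\delta$ is the volume for the flat metric of the polarization. We have $\delta(A)=1$, $\delta(\Theta)=g$, and $\delta(D\cdot Y)=tk\,\delta(Y)$ if $D\equiv t\Theta$.

In the next three statements $A'$ is an abelian variety of dimension $k$, $L$ is an ample line bundle on it, and $\chi:=h^0(L)$. We write $\Gamma:=K(L^n)$ for the group of translations that preserve $L^n$. Its order is $n^{2k}\chi^2$.

\begin{lemma}\label{inj}
For $1\leq t\leq n^2$ and general $\alpha\in\mathrm{Pic}^0(A')$, no non-zero section of $L^t\otimes\alpha$ vanishes on $\Gamma$.
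\end{lemma}

\begin{proof}
Multiplying by a section of $L^{n^2-t}$, we may assume that $t=n^2$. Write $L=p^*L_0$, where $p$ is an isogeny and $L_0$ is principal. Put $q:=p\circ[n]$, so that $\ker q\subseteq\Gamma$. Then $H^0(L^{n^2}\otimes\alpha)$ is the direct sum of the lines $q^*H^0(L_1)$, where $L_1$ runs over the translates of $L_0$ with $q^*L_1\simeq L^{n^2}\otimes\alpha$. The group $\ker q$ acts on these lines by distinct characters. For general $\alpha$ their generators do not vanish at $0$, so their restrictions to $\ker q$ are linearly independent.
\end{proof}

We next show that a large set of torsion points on a subvariety overlaps many of its own translates. The trace inequality in the proof is the one used for design matrices in \cite{BDWY}.

\begin{proposition}\label{overlap}
Let $Y\subseteq A'$ be reduced of pure codimension $c$, put $v:=(L^{k-c}\cdot Y)/((k-c)!\,\chi)$, and let $1\leq d\leq n$ be an integer. There is a probability measure $\nu$ on $\Gamma$, with all point masses at most $\kappa:=(d/n)^k/\chi$, such that every $Z\subseteq Y\cap\Gamma$ satisfies
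$$\left(\frac{\#Z}{\#\Gamma}\right)^2\leq\frac v{(nd)^c}\sum_{x\in\Gamma}\nu(x)\frac{\#(Z\cap(Z-x))}{\#\Gamma}.$$
\end{proposition}

\begin{proof}
Let $M:=L^{nd}\otimes\alpha$ with $\alpha$ general, and give $M$ a metric with translation invariant curvature. By Lemma \ref{inj}, $W:=H^0(M)$ is a subspace of $\bigoplus_{y\in\Gamma}M_y$. Its dimension is $\kappa\#\Gamma$. Let $P$ be the matrix of the orthogonal projection onto $W$, in a basis of unit vectors of the fibres.

Since $\Gamma\subseteq K(M)$, each element of $\Gamma$ lifts to an element of the theta group that acts by a unitary monomial matrix preserving $W$. This matrix commutes with $P$. Hence $P_{y,y}=\kappa$, and $\nu(x):=|P_{y,y+x}|^2/\kappa$ does not depend on $y$. We have $\sum\nu(x)=1$ because $P^2=P$, and $\nu(x)\leq\kappa$ because $P$ is positive semidefinite.

The principal submatrix $P_Z$ has the same rank as the restriction map $W\to\bigoplus_{y\in Z}M_y$. This rank is at most $h^0(Y,M)$. The Clifford--Severi inequality \cite{Ba} says that $h^0(R,N\otimes f^*\alpha)\leq N^{\dim R}/(\dim R)!$ for general $\alpha$, whenever $R$ is smooth and projective, $N$ is nef and $f:R\to A'$ is generically finite onto its image. Applying it to resolutions of the components of $Y$, we get
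$$\mathrm{rk}\,P_Z\leq(nd)^{k-c}v\chi=\kappa\,\#\Gamma\,v/(nd)^c.$$
Also $\mathrm{tr}\,P_Z=\kappa\#Z$ and $\mathrm{tr}\,P_Z^2=\kappa\sum_x\nu(x)\#(Z\cap(Z-x))$. The result follows from $(\mathrm{tr}\,P_Z)^2\leq\mathrm{rk}\,P_Z\cdot\mathrm{tr}\,P_Z^2$.
\end{proof}

Taking $(A',L)=(A,\cL)$ and $d=n$, we see that every $Y\subseteq A$ of pure codimension $c$ satisfies
\begin{equation}\label{basic}
\rho(Y)\leq\delta(Y)n^{-2c}.
\end{equation}
To do better, we need to control the translations that preserve $Y$.

\begin{lemma}\label{stab}
Let $D_1,\ldots,D_c\equiv L$ be effective divisors on $A'$. Let $Y$ be a non-empty union of irreducible components of $\bigcap D_i$, each of codimension $c$ and with finite stabilizer. If $H$ is a finite subgroup with $Y+H=Y$, then $\#H\leq c^k\chi$.
\end{lemma}

\begin{proof}
Let $\bar R$ be a resolution of $Y/H\subseteq A'/H$. The components of $Y/H$ have finite stabilizers, so they are of general type, and $\chi(\omega_{\bar R})\geq1$ by \cite[Theorem 3]{EL}. The pullback $R$ of $\bar R$ to $A'$ is a resolution of $Y$, and it is \'etale of degree $\#H$ over $\bar R$. The direct image of $\omega_R$ is a subsheaf of $\omega_Y:=\mathcal Ext^c(\cO_Y,\cO_{A'})$. By generic vanishing \cite{GL}, for general $\alpha$
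$$\#H\leq\chi(\omega_R)=h^0(\omega_R\otimes\alpha)\leq h^0(\omega_Y\otimes\alpha).$$

The Koszul complex of $D_1,\ldots,D_c$ maps to $\cO_Y$. Dualizing and shifting gives a morphism $\omega_Y\to\mathcal K$ in the derived category, where $\mathcal K$ has the term $\bigoplus_{\#I=j}\cO(\sum_{i\in I}D_i)$ in degree $j-c$. At the generic points of $Y$ the Koszul complex is a resolution, so $\omega_Y\to\mathcal H^0(\mathcal K)$ is injective there. Since $\omega_Y$ is torsion free on $Y$, this map is injective everywhere. Hence $H^0(\omega_Y\otimes\alpha)$ injects into $\mathbb H^0(\mathcal K\otimes\alpha)$.

For $\alpha$ non-trivial, the terms of $\mathcal K\otimes\alpha$ have no higher cohomology. So $\mathbb H^0(\mathcal K\otimes\alpha)$ is a quotient of $H^0(\cO(\sum D_i)\otimes\alpha)$, which has dimension $c^k\chi$.
\end{proof}

We return to $A$ and fix an integer $T\geq1$. We will take $T=1$ for Proposition \ref{explicit}, and $T$ large in Section \ref{arith}.

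\begin{definition}
An irreducible subvariety $Y\subseteq A$ of codimension $c\geq1$ is a \emph{stratum of weight} $w\geq1$ if there are effective divisors $D_1,\ldots,D_c\equiv T\Theta$ containing $Y$, a line bundle $M\equiv j\Theta$ with $j\leq cTw$, and a non-zero section $\omega$ of $(\Omega_A^c\otimes M)|_Y$ such that:
\begin{enumerate}
\item[(a)] near each point of $Y$, in some trivialization of $M$, we have $\omega=df_1\wedge\cdots\wedge df_c$, where the $f_i$ are local holomorphic functions on $A$ that vanish on $Y$;
\item[(b)] near each point of $U:=\{\omega\neq0\}$, the sets $Y$ and $\bigcap D_i$ coincide.
\end{enumerate}
\end{definition}

By (a), $U$ is smooth. The divisor $\Theta$ is a stratum of weight $1$, with $D_1=T\Theta$ and $\omega=d\theta$.

\begin{lemma}\label{cut}
Let $Y$ be a stratum of weight $w$, and let $D\equiv T\Theta$ be an effective divisor not containing $Y$. If $Y'$ is a component of $D\cdot Y$ of multiplicity $r$ that meets $U$, then $Y'$ is a stratum of weight $rw$.
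\end{lemma}

\begin{proof}
Fix a general constant $(c+1)$-vector on $A$. Its contraction with $df_1\wedge\cdots\wedge df_c$ is a local vector field $\partial$. This field is tangent to $U$, and it is transverse to $Y'$ at a general point of $Y'$. With $f$ a local equation of $D$, put
$$f_{c+1}:=\partial^{r-1}f,\qquad\omega':=(df_1\wedge\cdots\wedge df_{c+1})|_{Y'}.$$
Near a smooth point of $Y'$ lying in $U$, write $f|_Y=uy^r$, where $y$ is an equation of $Y'$ in $Y$. Then $f_{c+1}|_Y=r!\,u(\partial y)^{r-1}y$ modulo $y^2$. So $f_{c+1}$ vanishes on $Y'$, and near such a point
$$\omega'=r!\,u\,(\partial y)^{r-1}\,\omega\wedge dy.$$
This expression is generically non-zero and depends only on $\omega$ and $f$. It is homogeneous of degree $r$ in $\omega$ and of degree $1$ in $f$. The local forms $\omega'$ therefore glue to a section with values in $M^r\otimes\cO(D)$. Since $rj+T\leq(c+1)Trw$, it remains to check (b).

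If $\omega'(z)\neq0$, then $z\in U$ and $Y'$ is smooth at $z$. The formula then gives $u(z)\neq0$, so $Y'=Y\cap D$ near $z$.
\end{proof}

Fix an integer $m$ with $2\leq m\leq g$. For $Y\subseteq A$, let $Y^\circ$ be the set of points of $Y$ that lie on no coset contained in $Y$ of codimension less than $m$ in $A$. Put
$$\lambda:=Tg/n^2,\qquad s:=\lambda^{1/(m+1)},\qquad K_c:=9(c+1)(2c)^cT^{c+1}.$$

\begin{proposition}\label{induction}
If $Y$ is a stratum of codimension $c\leq m$ and weight $w$, then
$$\rho(Y^\circ)\leq K_cs^{m-c}\Delta,\qquad\text{where }\Delta:=w\,\delta(Y)n^{-2c}.$$
\end{proposition}

\begin{proof}
We use descending induction on $c$. If $c=m$ or $s\geq1$, then \eqref{basic} suffices. It also suffices if $s<1$ and $ns<cT$, because then $s^{c-m}=s^{c+1}n^2/(Tg)\leq c^2T\leq K_c$. In the remaining case, $d:=\lfloor ns/(cT)\rfloor$ satisfies
$$\frac s{2cT}\leq\frac dn\leq\frac s{cT}.$$

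Let $B$ be the identity component of the stabilizer of $Y$. Let $A'$ be its complementary abelian subvariety, and put $L:=\cL|_{A'}$ and $k:=\dim A'$. If $k<m$, then $Y^\circ$ is empty, so assume that $k\geq m$. Since $K(L)=A'\cap B$ \cite[\S12.1]{BL}, the group $\Gamma$ is the preimage of $(A/B)[n]$ in $A'$. Hence $\rho(S)=\#(S\cap\Gamma)/\#\Gamma$ for every $B$-invariant set $S$. The addition map $B\times A'\to A$ is a local isometry, and the preimage of $Y$ is $B\times(Y\cap A')$. So the number $v$ attached to $Y\cap A'$ in Proposition \ref{overlap} equals $\delta(Y)$.

Consider the $B$-invariant set $Z:=Y^\circ\cap(U+B)$. The set $Y\setminus U$ lies in the zero divisor of a non-zero coordinate of $\omega$, so \eqref{basic} gives
\begin{equation}\label{remove}
\rho(Y^\circ)\leq\rho(Z)+c\lambda\Delta\leq\rho(Z)+cs^{m-c}\Delta.
\end{equation}
Proposition \ref{overlap}, applied to $Z\cap\Gamma$, gives
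\begin{equation}\label{square}
\rho(Z)^2\leq(n/d)^c\Delta\sum_{x\in\Gamma}\nu(x)\rho(Z\cap(Z-x)).
\end{equation}

Let $H$ be the finite group of $x\in A'$ with $Y+x=Y$. Every component $Y_0$ of $Y\cap A'$ satisfies $Y_0+B=Y$. So $Y_0$ has finite stabilizer, and it meets $U-b$ for general $b\in B$. By (b), Lemma \ref{stab} applies to $Y\cap A'$ and the divisors $(D_i-b)|_{A'}\equiv L^T$. It gives $\#H\leq(cT)^k\chi$, and hence
$$(n/d)^c\,\nu(H\cap\Gamma)\leq(cT)^c(cTd/n)^{k-c}\leq(cT)^cs^{m-c}.$$

Now let $x\in\Gamma\setminus H$ with $Z\cap(Z-x)\neq\emptyset$. Then $Y+x$ meets $U+B$, and therefore meets $U$. Since $Y+x\neq Y$, condition (b) shows that some $D_i$ does not contain $Y+x$. For $b\in B$, the divisor $D:=D_i-x+b$ contains $Y-x$ but not $Y$. For general $b$, each component of $Y\cap D$ that meets $U+B$ also meets $U$. The sets $(Y')^\circ$, for these components $Y'$, cover $Z\cap(Z-x)$. By Lemma \ref{cut}, the induction hypothesis and $\delta(D\cdot Y)\leq Tg\,\delta(Y)$, we get
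$$\rho(Z\cap(Z-x))\leq K_{c+1}s^{m-c-1}\lambda\Delta=K_{c+1}s^{2m-c}\Delta.$$

Write $\rho(Z)=us^{m-c}\Delta$. Then \eqref{square} yields
$$u^2\leq(cT)^cu+(2cT)^cK_{c+1}.$$
We have $c\leq(cT)^c\leq K_c/36$ and
$$\frac{(2cT)^cK_{c+1}}{K_c^2}=\frac{2(c+2)}{9(c+1)}\left(1+\frac1c\right)^c<\frac e3<\frac{35\cdot34}{36^2}.$$
Hence $u\leq\frac{35}{36}K_c$, so $u+c\leq K_c$. We conclude by \eqref{remove}.
\end{proof}

The points on large cosets are detected by the bordered Hessian
$$\mathsf H:=\begin{pmatrix}(\partial_i\partial_j\theta)&(\partial_i\theta)\\(\partial_j\theta)&0\end{pmatrix},$$
whose determinant on $\Theta$ is studied in \cite{dJ}. Suppose that $z+B\subseteq\Theta$, where $B$ has codimension $k$ in $A$. Then $T_0B\oplus\mathbb C$ is totally isotropic for $\mathsf H(z)$, so
\begin{equation}\label{corank}
\mathrm{corank}\,\mathsf H(z)\geq g+1-2k.
\end{equation}

\begin{lemma}\label{hess}
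The determinant of $\mathsf H$ is a non-zero section of $\cL^{g+1}|_\Theta$, and
$$\sum_{z\in A[n]\cap\Theta}\mathrm{corank}\,\mathsf H(z)\leq(g+1)g^2n^{2g-4}.$$
\end{lemma}

\begin{proof}
Translation by a period multiplies $\theta$ by $e^\ell$, where $\ell$ is affine. On $\{\theta=0\}$ it transforms $\mathsf H$ into $e^\ell Q\mathsf HQ^t$, with $Q=\left(\begin{smallmatrix}I&\nabla\ell\\0&1\end{smallmatrix}\right)$. So $\mathsf H$ is a map $(E^\vee\otimes\cL^{-1})|_\Theta\to E|_\Theta$, where $E$ is an extension of trivial bundles on $A$ and has rank $g+1$. It is injective because the Gauss map is dominant.

Put $N:=n^2$ and $M:=\cL^N\otimes\alpha$, with $\alpha$ general. By Lemma \ref{inj} and a dimension count, restriction to $A[n]$ is an isomorphism on $H^0(M)$, and hence on $H^0(E\otimes M)$. So $H^0(\Theta,E\otimes M)$ surjects onto $\bigoplus_z\mathrm{coker}\,\mathsf H(z)$, and the kernel contains $H^0(\Theta,E^\vee\otimes\cL^{-1}\otimes M)$. The sum of the coranks is therefore at most
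$$(g+1)\bigl(N^g-2(N-1)^g+(N-2)^g\bigr)\leq(g+1)g^2N^{g-2}.$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{explicit}]
Take $T=1$ and $m=\lfloor4(g+3)/9\rfloor$. By \eqref{corank}, the corank of $\mathsf H$ on $\Theta\setminus\Theta^\circ$ is at least $g+3-2m\geq(g+3)/9$. So $\rho(\Theta\setminus\Theta^\circ)\leq9\lambda^2$ by Lemma \ref{hess}. Proposition \ref{induction} gives
$$\rho(\Theta^\circ)\leq36\lambda^{2-2/(m+1)}\leq36\lambda^2n^{9/(g+3)}.$$
We add the two estimates and recall that $\lambda=g/n^2$.
\end{proof}

\section{Cosets of codimension two}\label{cosets}

In this section $g\geq3$, unless stated otherwise. A non-zero proper abelian subvariety $B$ has $\delta(B)=h^0(\cL|_B)\geq2$, since otherwise it would split off and $\Theta$ would be reducible.

\begin{proposition}\label{count}
The divisor $\Theta$ contains at most $a_g$ cosets of dimension $g-2$.
\end{proposition}

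\begin{proof}
For a subvariety $X$ of dimension $g-2$ and $\varphi\in H^0(\Omega_A^{g-2})$, put $q_X(\varphi):=\int_X|\varphi(\xi_x)|^2\,d\mathrm{vol}$, where $\xi_x$ is a unit generator of $\bigwedge^{g-2}T_xX$. Extend this linearly to cycles. The Hermitian form $q_X$ has trace $\delta(X)$. It is a fixed multiple of $\int_X\varphi\wedge\bar\varphi$, so it depends only on the cohomology class of $X$. For the class $\Theta^2$ it is invariant under the unitary group and has trace $g(g-1)$, so it equals $2\|\varphi\|^2$.

Let $Y_i=z_i+B_i$ be the cosets in question, with unit tangent $(g-2)$-vectors $\xi_i$. For $0\neq v\in T_0A$, the derivative $\partial_v\theta$ is a non-zero section of $\cL|_\Theta$. It vanishes on every $Y_i$ with $v\in T_0B_i$. Hence
\begin{equation}\label{bessel}
\sum_{i:\,v\in T_0B_i}\delta(B_i)|\varphi(\xi_i)|^2\leq2\|\varphi\|^2.
\end{equation}
Taking $\varphi$ dual to $\xi_i$, we find that $\delta(B_i)=2$, and that $\xi_i\perp\xi_j$ whenever $i\neq j$ and $T_0B_i\cap T_0B_j\neq0$. In particular the $B_i$ are distinct.

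If $g\geq5$, any two of the $T_0B_i$ meet non-trivially. So the $\xi_i$ are orthonormal in a space of dimension $\binom g2$.

If $g=4$, then $\det\mathsf H$ vanishes on every $Y_i$ by \eqref{corank}. So $\sum\delta(Y_i)\leq\delta(5\Theta^2)=60$, and there are at most $30$ cosets.

If $g=3$, then $A$ is the Jacobian of a smooth curve, and $B_i$ determines a double cover from the curve to $B_i$. This gives distinct involutions in the automorphism group of the curve, taken modulo the hyperelliptic involution if there is one. In the hyperelliptic case this group has order at most $24$. For plane quartics, the only larger groups have orders $48$, $96$ and $168$ \cite[\S6.5]{Do}, and they contain $7$, $15$ and $21$ involutions. A group of order at most $24$ has at most $21$ involutions.
\end{proof}

The next two statements give the lower bounds in our theorems. The first uses the classical gluing of polarized abelian varieties along two-torsion (compare \cite{AC}).

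\begin{proposition}\label{example}
For all $g,n\geq2$ there is an irreducible $\Theta$ with $\rho(\Theta)\geq\frac1{50}\min\{1,g^2/n^4\}$.
\end{proposition}

\begin{proof}
For $g=2$, any irreducible $\Theta$ through $0$ will do. Let $g\geq3$, and let $E_1,\ldots,E_g$ be elliptic curves with $E_i[2]=\langle p_i,q_i\rangle$. A line bundle of degree two on $E_i$ has a basis of sections $u_i,v_i$ such that a lift of $p_i$ acts by $(u_i,v_i)\mapsto(u_i,-v_i)$ and a lift of $q_i$ exchanges them. The divisors of $u_i$ and $v_i$ are disjoint translates of $\{0,p_i\}$. After translating, we may assume that $u_i(0)=0$ for odd $i$ and $v_i(0)=0$ for even $i$.

Let $G_0\subseteq\prod E_i$ be generated by the $p_i+p_j$, and let $G$ be generated by $G_0$ and $q_1+\cdots+q_g$. The group $G$ is isotropic of order $2^g$. The divisor
$$u_1\cdots u_g+v_1\cdots v_g=0$$
descends to a theta divisor $\Theta$ on $A:=(\prod E_i)/G$. At a singular point, either two of the $u_i$ and two of the $v_i$ vanish, or none of them vanishes and all the maps $u_i/v_i$ are ramified. So $\mathrm{Sing}\,\Theta$ has codimension at least $3$ in $A$, and $\Theta$ is irreducible.

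The preimage of $A[n]$ contains $\{z:nz\in G_0\}$ with index two. This subgroup surjects onto the product over $i<g$ of the groups $\{z_i:nz_i\in\langle p_i\rangle\}$, each of order $2n^2$. So on this subgroup the events $z_i\in\{0,p_i\}$, for $i<g$, are independent and have probability $n^{-2}$. If they occur for one odd and one even index, then $z$ maps into $\Theta$. There are at least $g/4$ indices $i<g$ of each parity, so
$$\rho(\Theta)\geq\tfrac12\bigl(1-e^{-g/(4n^2)}\bigr)^2\geq\tfrac1{50}\min\{1,g^2/n^4\}.$$
\end{proof}

\begin{proposition}\label{sharp}
For every $g\geq3$ there is an irreducible $\Theta$ with $\Theta(n)\geq a_gn^{2g-4}-O(n^{2g-6})$ for even $n$.
\end{proposition}

\begin{proof}
Take $\Theta$ symmetric. Suppose that $B$ has codimension two and $\delta(B)=2$, or equivalently that its complement $A'$ is a surface with $\delta(A')=2$. The pencil $|\cL|_{A'}|$ has a base point $z$. The pullback of $\theta$ to $B\times A'$ lies in $H^0(\cL|_B)\otimes H^0(\cL|_{A'})$, so $z+B\subseteq\Theta$. By \eqref{bessel} this is the only translate of $B$ in $\Theta$, so $2z\in B$. Hence $z+B$ contains $n^{2g-4}$ points of $A[n]$ for even $n$. Two such cosets share $O(n^{2g-6})$ of these points. It therefore suffices to find an indecomposable $A$ with $a_g$ such subvarieties.

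For $g\geq5$, take the example above and let $A'$ be the image of $E_i\times E_j$. For $g=3$, take the Jacobian of the Klein quartic, whose $21$ involutions have elliptic quotients.

For $g=4$, take Varley's fourfold \cite{Va}. Its lattice is $E_8$, its complex structure is an isometry $\iota$ with $\iota^2=-1$, and its Riemann form is $(\iota x,y)$. It is indecomposable because $E_8$ is. For each of the $240$ roots $x$, there are $48$ roots $y$ with $(x,y),(\iota x,y)\in\{\pm1\}$. To see this, move the orthogonal pair $x,\iota x$ to $e_1\pm e_2$ by the Weyl group. The roots $x,\iota x,y,\iota y$ span a lattice of determinant $4$. This is a primitive sublattice of type $D_4$, and it defines a surface with $\delta=2$. Each of these sublattices comes from $24\cdot16$ pairs $(x,y)$, so there are $240\cdot48/(24\cdot16)=30$ of them.
\end{proof}

\section{An arithmetic approach for large $n$}\label{arith}

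We now show that all the torsion points of $\Theta$ lie on a second divisor, whose class is at most $C_2^g\Theta$ for an absolute constant $C_2$. The plan is the usual one for the Bogomolov problem. We bound the height of $\Theta$ from below by comparing two canonical measures, as in \cite{Zh2}, and then we apply the slope method of \cite{Bo}. Uniform height gaps are proved in \cite{GGK} and, for theta divisors in particular, in \cite{LLY}. We need to know how the constants depend on $g$, so we give a direct argument, with no attempt at optimality. All the $C_i$ below are effectively computable absolute constants.

\subsection{Canonical metrics}
Assume that $(A,\Theta)$ is defined over a number field $K$, which we enlarge freely, and that $A$ has split semistable reduction. Sums over the places $v$ carry the weights $[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Line bundles on $A$ are rigidified at $0$ and carry their canonical metrics, so torsion points have height zero. The translate of a canonical metric is canonical up to a constant at each place.

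We use the intersection theory of \cite{Zh1} and the following induction formula \cite{CLT}. If $X$ is integral of dimension $d$ and $f$ is a non-zero section of $N$, then
\begin{equation}\label{mahler}
\bar N\cdot\bar M^d|_X=\bar M^d|_{\mathrm{div}f}-\sum_v\int_{X_v^{\mathrm{an}}}\log\|f\|\,c_1(\bar M)^d.
\end{equation}
The same formula holds with $d$ different bundles in place of $\bar M$.

To each place we attach a flat real torus $\Sigma_v\subseteq A_v^{\mathrm{an}}$, a retraction $\tau$ onto it, and its Haar probability measure $dx$. For infinite $v$ we take $\Sigma_v=A_v(\mathbb C)$, with the metric given by $2\pi$ times the Hermitian form of the polarization. For finite $v$ we take the canonical skeleton, with the metric given by the polarization. It is a point for almost all $v$. Put $\phi_v:=\log\|\theta\|$ on $\Sigma_v$.

At finite places we use these facts from Raynaud uniformization (see \cite[\S6.5]{Be}, \cite{FRSS}, \cite{dJS} and, for (iv), \cite{GS}).
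\begin{enumerate}
\item[(i)] Skeletons are compatible with products, and $\tau$ is compatible with addition. Translation by $a\in A(\bar K_v)$ acts on $\Sigma_v$ as translation by $\tau(a)$, and $\tau(A[\ell])=\Sigma_v[\ell]$.
\item[(ii)] Every section $f$ of an ample line bundle satisfies $\|f(x)\|\leq\|f(\tau x)\|$.
\item[(iii)] We have $\phi_v=\max\phi_v-\frac12\mathrm{dist}(\cdot,x_0)^2$ for some $x_0\in\Sigma_v$.
\item[(iv)] For $\psi$ smooth on $\Sigma_v$ and $\epsilon$ small, the metric $e^{-\epsilon\psi\circ\tau}\|\cdot\|$ on $\cL$ is semipositive. Its Monge--Amp\`ere measure is $g!\det(1+\epsilon\,\mathrm{Hess}\,\psi)\,dx$.
\end{enumerate}

Let $\mu_v$ be the image under $\tau$ of the probability measure $c_1(\bar\cL|_\Theta)^{g-1}/g!$. With $\nabla^2$ the Laplacian of $\Sigma_v$, we have
\begin{equation}\label{PL}
\mu_v=dx+\tfrac1g\nabla^2\phi_v.
\end{equation}
For infinite $v$ this is the Poincar\'e--Lelong formula. For finite $v$, differentiating (iv) gives $dd^c(\psi\circ\tau)\wedge c_1(\bar\cL)^{g-1}=(g-1)!\,\nabla^2\psi\,dx$. We then get \eqref{PL} by computing $(\cO,e^{-\psi\circ\tau})\cdot\bar\cL^g$ with the induction formula, once with the section $1$ and once with $\theta$.

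Let $\|\theta\|_v$ be the supremum norm for finite $v$ and the $L^2$ norm for infinite $v$. Put
$$h(\Theta):=\sum_v\int\phi_v\,dx,\qquad I_v:=\log\|\theta\|_v-\int\phi_v\,dx\geq0.$$
Up to normalization, these are the height and the local invariants of \cite{dJS}. The $I_v$ do not change when $\Theta$ is translated. Write $\Theta=t_y^*\Theta_0$ with $\Theta_0$ symmetric, and put $\cL_0:=\cO_A(\Theta_0)$. Comparing heights at the origin gives
\begin{equation}\label{translate}
h(\Theta)=h(\Theta_0)+\hat h_{\cL_0}(y)\geq h(\Theta_0),
\end{equation}
with equality if $y$ is torsion.

\subsection{The height of $\Theta$}
In this subsection $\Theta$ is symmetric. Put
$$E_v:=\int\phi_v\,dx-\int\phi_v\,d(\mu_v*\mu_v*\mu_v).$$

\begin{lemma}\label{global}
We have $\sum_vE_v\leq28\,h(\Theta)$.
\end{lemma}

\begin{proof}
Write $h=h(\Theta)$. The bundle $\bar\cL$ is nef and $\bar\cL^{g+1}=0$, so \eqref{mahler} gives $g!\,h=\bar\cL^g|_\Theta\geq0$. On $X:=\Theta^3$, of dimension $d=3g-3$, put $\bar M:=\sum p_i^*\bar\cL$ and $\bar N:=\sigma^*\bar\cL$, where $\sigma:=p_1+p_2+p_3$. Expanding the powers gives
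$$\bar M^{d+1}/M^d=3(d+1)h/g\leq9h.$$
By the theorem of the cube, $3\bar M-\bar N=\sum_{i<j}(p_i-p_j)^*\bar\cL$, which is nef. Hence $\bar N\cdot\bar M^d/M^d\leq27h$.

Since $X$ is irreducible and $\sigma$ is surjective, we can apply \eqref{mahler} to $\sigma^*\theta$. The term coming from its divisor is non-negative. The measure $c_1(\bar M)^d/M^d$ projects to the product of the measures of the three factors \cite[\S2.8]{CL}. By (i) and (ii) we obtain
$$27h\geq-\sum_v\int\phi_v\,d(\mu_v*\mu_v*\mu_v)=\sum_vE_v-h.$$
\end{proof}

\begin{lemma}\label{local}
We have $E_v\geq C_1^{-g}I_v$ for all $v$, and $I_v\geq\frac14e^{-2\pi g}$ for infinite $v$.
\end{lemma}

\begin{proof}
We drop $v$ from the notation and rescale so that $\|\theta\|_v=1$. Then $\int\phi\,dx=-I$. We may assume that $\Sigma$ is not a point, so that $I>0$. Write $|x|:=\mathrm{dist}(x,0)$ and $J:=\int|x|^2dx$. We write the characters of $\Sigma$ as $e^{i\langle\xi,x\rangle}$. For $\xi\neq0$ the angle $\langle\xi,x\rangle$ is uniformly distributed modulo $2\pi$, so $|\xi|^2J\geq\pi^2/3>1$.

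Let $k_u$ be the heat kernel, with Fourier coefficients $e^{-u|\xi|^2}$. It is the periodization of a Gaussian proportional to $e^{-|x|^2/4u}$. Pairing opposite periods, as in \cite{Ban}, gives $k_u(x)\geq k_u(0)e^{-|x|^2/4u}$. By Jensen's inequality,
\begin{equation}\label{heat}
k_u(0)\leq e^{J/4u}.
\end{equation}

By \eqref{PL} we have $\nabla^2\phi\geq-g$, so $\phi*k_u\geq\phi-gu$. The function $\phi$ is even, so its Fourier coefficients are real, and $\hat\mu(\xi)=-|\xi|^2\hat\phi(\xi)/g$ for $\xi\neq0$. We replace $\phi$ by $\phi*k_u+gu$ in the second integral that defines $E$, and let $u\to0$. This gives
\begin{equation}\label{fourier}
E\geq\sum_{\xi\neq0}(|\xi|^2/g)^3\hat\phi(\xi)^4\geq(gJ)^{-3}\sup_{\xi\neq0}\hat\phi(\xi)^4.
\end{equation}

For finite $v$, let $p$ be the Dirac mass at $x_0$. By (iii), $\int\phi\,p=0$ and $J=2I$.

For infinite $v$, let $p$ be the probability density $\|\theta\|^2$. Then $\int\phi\,p=\frac12\int p\log p\geq0$. The classical Fourier expansion of $\|\theta\|^2$ gives $|\hat p(\xi)|=e^{-|\xi|^2/4}$. Hence $p*p=k_{1/2}$, and $\log k_{1/2}\geq-4I$ by Jensen's inequality. On the other hand $k_{1/2}(x)\leq2^ge^{-|x|^2/4}k_1(x)$ and $\int\log k_1\,dx\leq0$. Integrating logarithms, we get
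$$J\leq16I+3g.$$
By Minkowski's theorem there is $\xi\neq0$ with $|\xi|^2\leq4\pi g$. Pinsker's inequality then gives
$$2I=-\int\log p\,dx\geq\tfrac12\|p-1\|_{L^1}^2\geq\tfrac12|\hat p(\xi)|^2\geq\tfrac12e^{-2\pi g}.$$
This proves the second assertion. It also shows that $J\leq(16+12ge^{2\pi g})I$ at every place.

Now take $u:=I/2g$. At every place $\int(\phi*k_u)\,p\geq-gu=-I/2$, and therefore
$$\sum_{\xi\neq0}|\hat\phi(\xi)|\,|\hat p(\xi)|\,e^{-u|\xi|^2}\geq I/2.$$
The sum $\sum_\xi|\hat p(\xi)|e^{-u|\xi|^2}$ equals $k_u(0)$ for finite $v$ and $k_{u+1/4}(0)$ for infinite $v$. By \eqref{heat} and the bounds on $J$, it is at most $e^{8g}$ in both cases. So $\sup_{\xi\neq0}|\hat\phi(\xi)|\geq\frac12e^{-8g}I$, and \eqref{fourier} gives the first assertion.
\end{proof}

\subsection{A second divisor through the torsion points}
We no longer assume that $\Theta$ is symmetric. Put $h_0:=h(\Theta_0)$ and $I:=\sum_vI_v$. The last two lemmas give
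\begin{equation}\label{gap}
\tfrac14e^{-2\pi g}\leq I\leq28\,C_1^gh_0.
\end{equation}

\begin{proposition}\label{aux}
If $(A,\Theta)$ is defined over $\bar{\mathbb Q}$, there is an effective divisor $D\equiv T\Theta$, with $1\leq T\leq C_2^g$, that contains every torsion point of $\Theta$ but does not contain $\Theta$.
\end{proposition}

\begin{proof}
Suppose that there is no such divisor for some square $T=k^2$. For $\alpha\in\mathrm{Pic}^0(A)$ and $0\leq t\leq T$, put
$$M_t:=\cL_0^T\otimes\cL^{t-T}\otimes\alpha,\qquad V_t:=H^0(M_t).$$
Let $t\geq1$. An element of $V_t$ that vanishes at all torsion points of $\Theta$ lies in $\theta V_{t-1}$. Otherwise we could obtain $D$ by adding $T-t$ general translates of $\Theta$ to its divisor. So we can fix sets $Z_t$ of $t^g-(t-1)^g$ torsion points of $\Theta$, and a dense open set $\mathcal U\subseteq\mathrm{Pic}^0(A)$, with the following property. For $\alpha\in\mathcal U$, we have $V_0=0$, and evaluation at $Z_t$ is an isomorphism on $V_t/\theta V_{t-1}$. We may assume that $\mathcal U$ and these points are defined over $K$. Let $\alpha\in\mathcal U$ be torsion.

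For sections $f_1,\ldots,f_r$ of $M_t$, consider the section $\det(f_i(x_j))$ on $A^r$. Define $\|f_1\wedge\cdots\wedge f_r\|_v$ as its supremum norm for finite $v$, and as its $L^2$ norm divided by $\sqrt{r!}$ for infinite $v$. The latter is the square root of the Gram determinant. For a basis of $V_t$ put
$$d_t:=-\sum_v\log\|f_1\wedge\cdots\wedge f_r\|_v,\qquad d_0:=0.$$
By the product formula, $d_t$ does not depend on the basis.

As in Lemma \ref{inj}, $V_T$ has a basis formed by pullbacks under $[k]$ of sections of torsion translates of $\cL_0$. Each of these sections $f$ has $\sum_v\log\|f\|_v=h_0+I$, by \eqref{translate}. Hadamard's inequality gives
\begin{equation}\label{lower}
d_T\geq-T^g(h_0+I).
\end{equation}

We now bound $d_t$ from above. For a basis $f_1,\ldots,f_r$ of $V_t$ we have
$$\log\|\theta f_1\wedge\cdots\wedge\theta f_r\|_v\geq\log\|f_1\wedge\cdots\wedge f_r\|_v+\int\phi_v\,d\nu_{t,v},$$
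where $\nu_{t,v}$ is the following measure of mass $t^g$ on $\Sigma_v$. For finite $v$, the norm of $\det(f_i(x_j))$ attains its maximum at a point of $\Sigma_v^r$, by (i) and (ii). We take the sum of the Dirac masses at its coordinates. For infinite $v$ we take $\beta_{t,v}\,dx$, where $\beta_{t,v}$ is the sum of the pointwise squared norms of an orthonormal basis of $V_t$. The inequality is then Jensen's, for the probability density proportional to $\|\det(f_i(x_j))\|^2$.

Complete a basis of $\theta V_{t-1}$ to a basis of $V_t$ by sections $f_z$, for $z\in Z_t$, where $f_z$ vanishes on $Z_t\setminus\{z\}$. Adjoining $f_z$ to sections that vanish at $z$ multiplies the norm of the wedge product by at least $\|f_z(z)\|_v$ for finite $v$. For infinite $v$ it multiplies it by at least $\|f_z(z)\|_v\,\beta_{t,v}(z)^{-1/2}$. Since $z$ is torsion, $\sum_v\log\|f_z(z)\|_v=0$. Thus
\begin{equation}\label{step}
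d_t\leq d_{t-1}-\sum_v\int\phi_v\,d\nu_{t-1,v}+\frac12\sum_{z\in Z_t}\sum_{v\mid\infty}\log\beta_{t,v}(z).
\end{equation}

We average \eqref{step} over the $\ell$-torsion points $\alpha$ of $\mathcal U$, where $\ell>T$ is a prime that tends to infinity. This set is Galois stable, so we can average at each place of $K$ separately. It contains all but $o(\ell^{2g})$ of the $\ell$-torsion points, by \eqref{basic}. For $t\geq1$, twisting $M_t$ by $\alpha$ amounts to translating it by a point $a\in A[\ell]$, and $\alpha\mapsto a$ is bijective. So we may take $\nu_{t,v}$ and $\beta_{t,v}$ to be translates of a fixed measure and a fixed function.

The points $\tau(a)$ become equidistributed in $\Sigma_v$. The quantities $\int\phi_v\,d\nu_{t,v}$ and $\beta_{t,v}(z)$ are continuous functions of $\tau(a)$, so their averages tend to $t^g\int\phi_v\,dx$ and $t^g$. There is no error at the places where $\Sigma_v$ is a point, and these are all but finitely many. We sum \eqref{step} over $t$, and use \eqref{lower} and the concavity of the logarithm. This gives
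$$-T^g(h_0+I)\leq-h(\Theta)\sum_{t=1}^{T-1}t^g+\frac g2T^g\log T.$$
Now $h(\Theta)\geq h_0>0$ and $\sum_{t<T}t^g\geq T^{g+1}/(g+1)-T^g$. By \eqref{gap},
$$\frac T{g+1}\leq2+\frac{I+\frac g2\log T}{h_0}\leq2+28\,C_1^g\bigl(1+2ge^{2\pi g}\log T\bigr).$$
This is false for $T=C_2^g$, for all $g$, if $C_2$ is a sufficiently large square.
\end{proof}

\subsection{Proofs of the theorems}
Fix $n$. Spread out $A$, $\Theta$ and the $n$-torsion points over a variety defined over $\bar{\mathbb Q}$. Over a dense open subset, the theta divisor stays irreducible and $\Theta(n)$ is constant. For the upper bounds we may therefore assume that $(A,\Theta)$ is defined over $\bar{\mathbb Q}$. Let $D\equiv T\Theta$ be given by Proposition \ref{aux}.

\begin{proof}[Proof of Theorem \ref{large}]
Write $D\cdot\Theta=\sum r_iY_i$. The $Y_i$ cover $A[n]\cap\Theta$, and $\sum r_i\delta(Y_i)\leq Tg^2$. Since $\Theta$ is normal, every $Y_i$ meets its smooth locus. So $Y_i$ is a stratum of weight $r_i$, by Lemma \ref{cut}.

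By Proposition \ref{count}, at most $a_g$ of the $Y_i$ are cosets. Each of these contains at most $n^{2g-4}$ points of $A[n]$. For the others, $Y_i^\circ=Y_i$ when $m=3$. By Proposition \ref{induction}, together they contain at most
$$432\,T^3\,(Tg/n^2)^{1/4}\,Tg^2\,n^{2g-4}\leq C_0^g\,n^{2g-9/2}$$
points of $A[n]$. This proves the bound. The second assertion follows from the bound and Proposition \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $g=2$, then $\Theta(n)\leq D\cdot\Theta\leq2C_2^2$. Let $g\geq3$. For $n\geq C_0^{2g}$, Theorem \ref{large} gives
$$\Theta(n)\leq(a_g+1)n^{2g-4}\leq3g^2n^{2g-4}.$$
For $n<C_0^{2g}$, Proposition \ref{explicit} gives $\Theta(n)\leq45\,C_0^{18}g^2n^{2g-4}$. The converse is Proposition \ref{example}.
\end{proof}

For an arbitrary theta divisor, only the elliptic factors contribute to the order $n^{2g-2}$.

\begin{corollary}\label{dec}
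Let $(A,\Theta)\simeq\prod(A_i,\Theta_i)$ with every $\Theta_i$ irreducible, and suppose that exactly $r$ of the $A_i$ are elliptic curves. Then
$$\Theta(n)\leq r\,n^{2g-2}+C(g-r)^2n^{2g-4}.$$
\end{corollary}

\begin{proof}
We have $\rho(\Theta)\leq\sum\rho(\Theta_i)$. An elliptic factor contributes at most $n^{-2}$. By Theorem \ref{main}, a factor of dimension $g_i\geq2$ contributes at most $Cg_i^2n^{-4}$.
\end{proof}

\begin{remark}
By \cite{GGK}, the torsion points of an irreducible $\Theta$ are covered by cosets contained in $\Theta$ whose number is bounded in terms of $g$. Together with Proposition \ref{count}, this replaces the error term of Theorem \ref{large} by $c(g)n^{2g-6}$, with an unspecified $c(g)$.
\end{remark}

\begin{thebibliography}{BDWY}

\bibitem[AC]{AC} R. Auffarth, G. Codogni, \emph{Theta divisors whose Gauss map has a fiber of high dimension}, J. Algebra 548 (2020).

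\bibitem[APS]{APS} R. Auffarth, G. P. Pirola, R. Salvati Manni, \emph{Torsion points on theta divisors}, Proc. Amer. Math. Soc. 145 (2017), 89--99.

\bibitem[Ban]{Ban} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993).

\bibitem[BDWY]{BDWY} B. Barak, Z. Dvir, A. Wigderson, A. Yehudayoff, \emph{Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes}, STOC 2011.

\bibitem[Ba]{Ba} M. A. Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. 164 (2015).

\bibitem[Be]{Be} V. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[Bo]{Bo} J.-B. Bost, \emph{P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres}, Ast\'erisque 237 (1996).

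\bibitem[CL]{CL} A. Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006).

\bibitem[CLT]{CLT} A. Chambert-Loir, A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009).

\bibitem[dJ]{dJ} R. de Jong, \emph{Theta functions on the theta divisor}, Rocky Mountain J. Math. 40 (2010).

\bibitem[dJS]{dJS} R. de Jong, F. Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. 158 (2022).

\bibitem[Do]{Do} I. Dolgachev, \emph{Classical algebraic geometry}, Cambridge Univ. Press, 2012.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem[FRSS]{FRSS} T. Foster, J. Rabinoff, F. Shokrieh, A. Soto, \emph{Non-Archimedean and tropical theta functions}, Math. Ann. 372 (2018).

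\bibitem[GGK]{GGK} Z. Gao, T. Ge, L. K\"uhne, \emph{The uniform Mordell--Lang conjecture}, arXiv:2105.15085.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

\bibitem[GS]{GS} W. Gubler, S. Stadl\"oder, \emph{Monge--Amp\`ere measures for toric metrics on abelian varieties}, Publ. Math. Besan\c con (2023), arXiv:2204.12179.

\bibitem[LLY]{LLY} A. Lin, F. Lu, J. W. Yap, \emph{Uniform height gaps in arbitrary characteristics}, arXiv:2610.11905.

\bibitem[MP]{MP} V. O. Marcucci, G. P. Pirola, \emph{Points of order two on theta divisors}, Rend. Lincei Mat. Appl. 23 (2012), 319--323.

\bibitem[Pa]{Pa} G. Pareschi, \emph{Torsion points on theta divisors and semihomogeneous vector bundles}, Algebra Number Theory 15 (2021).

\bibitem[PS]{PS} G. Pareschi, R. Salvati Manni, \emph{2-torsion points on theta divisors}, Int. Math. Res. Not. (2021), arXiv:1907.07084.

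\bibitem[Va]{Va} R. Varley, \emph{Weddle's surfaces, Humbert's curves, and a certain 4-dimensional abelian variety}, Amer. J. Math. 108 (1986).

\bibitem[Zh1]{Zh1} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).

\bibitem[Zh2]{Zh2} S. Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. 147 (1998).

\end{thebibliography}

\end{document}
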